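\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[tmargin=1in,bmargin=1in,lmargin=1.3in,rmargin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem{conjecture}[Theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\Ao}{\mathring A}

\begin{document}

\title{Affine fibers and the boundary map for Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

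\begin{abstract}
We give a short proof of the theorem of An and Huang that a generic three-dimensional Einstein metric with boundary has a neighborhood in the moduli space parametrized by the conformal class and mean curvature of the boundary. If this failed, the Schl\"afli formula would force the fibers of the boundary map to contain straight segments of Cauchy data. The Gauss equation allows no such segment unless the boundary is flat. The argument extends to higher dimensions, for every Einstein constant and with no non-degeneracy condition on the boundary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Einstein metrics on a compact manifold with boundary form an infinite dimensional family, and one would like to know which boundary data parametrize it. The induced metric is a poor choice, because the Gauss equation prevents the Dirichlet problem from being elliptic. M.~Anderson~\cite{A08} showed that prescribing the conformal class of the induced metric together with the mean curvature does give an elliptic problem. The same variables go back to J.~York~\cite{York} in general relativity; see E.~Witten~\cite{Witten} for their role in Euclidean gravity.

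Let $\Omega$ be a compact connected manifold of dimension $n\ge3$ with smooth nonempty boundary $\Sigma$. We always assume $\pi_1(\Omega,\Sigma)=0$, that is, $\Sigma$ is connected and $\pi_1(\Sigma)\to\pi_1(\Omega)$ is onto. Fix $k\ge2$, $\alpha\in(0,1)$ and $\Lambda\in\R$. Let $\mathcal M^{k,\alpha}_\Lambda(\Omega)$ be the set of $\C^{k,\alpha}$ metrics with $\Ric_g=(n-1)\Lambda g$, and let $\mathscr D^{k+1,\alpha}(\Omega)$ be the group of $\C^{k+1,\alpha}$ diffeomorphisms fixing $\Sigma$ pointwise. Put
\[
\E=\mathcal M^{k,\alpha}_\Lambda(\Omega)/\mathscr D^{k+1,\alpha}(\Omega),\qquad
\B=\mathcal S_1^{k,\alpha}(\Sigma)\times\C^{k-1,\alpha}(\Sigma),
\]
where $\mathcal S_1^{k,\alpha}(\Sigma)$ is the space of pointwise conformal classes of $\C^{k,\alpha}$ metrics on $\Sigma$. Writing $\gamma$ for the metric induced by $g$ on $\Sigma$ and $H$ for the mean curvature, we define the \emph{boundary map}
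\[
\Pi:\E\to\B,\qquad \Pi(g)=([\gamma],H).
\]
Anderson proved that $\E$ is a Banach manifold and that $\Pi$ is Fredholm of index zero (Theorem~\ref{th:anderson} below). This leaves open whether $d\Pi$ is ever invertible. It is not invertible at a round ball, since reparametrizing the boundary by a M\"obius transformation does not change the data. Anderson expected such metrics to be exceptional.

\begin{conjecture}[Anderson {\cite[\S1]{A12}}]
If $n=3$, a generic point of $\E$ is a regular point of $\Pi$.
\end{conjecture}

Z.~An and L.-H.~Huang proved the conjecture in the following form. Our purpose is to give a simpler proof of their result.

\begin{Theorem}[An--Huang {\cite[Theorem 2]{AH}}]\label{th:main}
Let $n=3$, $k\ge2$ and $\pi_1(\Omega,\Sigma)=0$. For every $\Lambda\in\R$, there is an open dense subset of $\E$ on which $\Pi$ is a local diffeomorphism.
\end{Theorem}

For $n\ge4$, An and Huang reach the same conclusion for Ricci flat metrics whose boundary satisfies a spectral non-degeneracy condition. Under a similar condition they obtain generic regularity for negative Einstein metrics, with the Einstein constant allowed to vary, and they leave the positive case open \cite[Theorems 3 and 4]{AH}. Our argument uses neither a spectral condition nor the sign of $\Lambda$. It gives the following result, which to our knowledge is new.

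\begin{Theorem}\label{th:higher}
Let $n\ge4$, $k\ge5$ and $\pi_1(\Omega,\Sigma)=0$. For every $\Lambda\in\R$, there is an open dense subset of $\E$ on which $\Pi$ is a local diffeomorphism.
\end{Theorem}

The restriction $k\ge5$, which is not made in \cite{AH}, comes from the results that we quote in higher dimensions.

\subsection{The underlying lemma and the plan of the paper}

The proof in \cite{AH} moves the boundary inward and differentiates a family of kernel elements along this motion. A Green-type identity, obtained from the second variation of the Einstein--Hilbert functional, then produces extra boundary conditions for the kernel, and these are analyzed using the linearized constraint equations and analytic continuation. We do not follow kernel elements at all. We look at the fibers of $\Pi$ itself, and use only the first variation and the following fact.

\begin{lemma}[Affine fibers]\label{le:affine}
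Let $f:E\to B$ be a smooth Fredholm map of index zero between Banach manifolds. Let $S:E\to\R$ and $p:E\to T^*B$ be smooth maps with
\[
p(e)\in T^*_{f(e)}B\quad\text{and}\quad dS_e=p(e)\circ df_e\qquad\text{for all }e\in E.
\]
Suppose that $dp$ is injective at $e_0$ and that $\dim\Ker df$ is constant near $e_0$. If $\xi\in T^*_{f(e_0)}B$ vanishes on the image of $df_{e_0}$, then there is a curve $e_s$ through $e_0$ such that, for small $|s|$,
\[
f(e_s)=f(e_0)\quad\text{and}\quad p(e_s)=p(e_0)+s\xi .
\]
\end{lemma}

\begin{proof}
Let $\ell=\dim\Ker df_{e_0}$. By the inverse function theorem there are charts centered at $e_0$ and $f(e_0)$, with values in $X\times\R^\ell$ for a Banach space $X$, in which
\[
f(x,y)=(x,\varphi(x,y)),\qquad d\varphi(0,0)=0 .
\]
The kernel of $df$ is $\{0\}\times\Ker\partial_y\varphi$. It has dimension $\ell$ near the origin, so $\varphi$ does not depend on $y$ there. By $dS=p\circ df$, neither does $S$.

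Let $(p_1,p_2)\in X^*\times(\R^\ell)^*$ be the fiber components of $p$. At $x=0$, the identity $dS=p\circ df$ gives $p_1(0,y)=\partial_xS(0)$. Thus $f$ and $p_1$ are both constant on $\{x=0\}$. Since $dp$ is injective, $y\mapsto p_2(0,y)$ has injective differential at $0$, and so it is a local diffeomorphism from $\R^\ell$ to $(\R^\ell)^*$. Finally, $\xi$ has the form $(0,\xi_2)$, and we take $e_s=(0,y_s)$ with $p_2(0,y_s)=p_2(0,0)+s\xi_2$.
\end{proof}

In finite dimensions this is classical. A Lagrangian submanifold whose projection has constant rank is locally a translated conormal bundle (compare \cite[\S3.1]{Hormander}), and a gradient map of constant rank has flat level sets \cite{HN}. From \cite{AH} we keep three ideas: to work where the nullity is locally constant, to reduce to rigidity for Cauchy data, and to perturb away from flat boundaries. The new step is to insert the segment given by Lemma~\ref{le:affine} into the nonlinear Gauss equation.

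In Section~\ref{se:setup} we verify the hypotheses of the lemma for $f=\Pi$. In Section~\ref{se:generic} we show that a segment forces the boundary to be scalar flat, and we prove Theorem~\ref{th:main}. Section~\ref{se:higher} contains the proof of Theorem~\ref{th:higher}. Three standard formulas are recorded in Appendix~\ref{se:formulas}.

\section{Schl\"afli formula and Cauchy data}\label{se:setup}

We write $m=n-1$ for the dimension of $\Sigma$. Let $\nu$ be the outward unit normal, $A=\nabla\nu$ the shape operator, $H=\tr A$, and $\Ao$ the trace-free part of $A$. The area element and scalar curvature of $\gamma$ are $d\sigma$ and $R_\Sigma$. For an endomorphism $\tau$ of $T\Sigma$ that is self-adjoint for $\gamma$ we put $|\tau|^2=\tr(\tau^2)$; this does not change when $\gamma$ is changed conformally. A prime denotes the derivative at $t=0$ along a smooth curve of metrics $g_t$ with $g_0=g$, and $h=g'$. We use the same letter for a metric and its class in $\E$.

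\subsection{The moduli space}

The statements of our theorems rest on the following result \cite[Theorems 1.1 and 1.2]{A08}. The ranges of $k$ are those given in \cite[\S\S1--2]{A12} for $n=3$ and in \cite[\S2]{A10} for general $n$.

\begin{theorem}[Anderson]\label{th:anderson}
Let $n=3$ and $k\ge2$, or $n\ge4$ and $k\ge5$. Then $\E$ is a smooth Banach manifold and $\Pi$ is a smooth Fredholm map of index zero. Near any $g$, the space $\E$ is parametrized by a slice. This is a smooth submanifold of the space of $\C^{k,\alpha}$ metrics, contained in $\mathcal M_\Lambda^{k,\alpha}(\Omega)$, whose tangent space at $g$ contains no nonzero tensor $\mathscr L_Xg$ with $X|_\Sigma=0$.
\end{theorem}

Apart from textbook material, this is the only result quoted in the proof of Theorem~\ref{th:main}. The gauge that defines the slice plays no role.

\subsection{The momentum}

Fix a smooth positive density $d\mu$ on $\Sigma$ and write
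\[
d\sigma=\rho\,d\mu,\qquad \gamma=\rho^{2/m}\hat\gamma .
\]
We identify $[\gamma]$ with its representative $\hat\gamma$, whose area element is $d\mu$. A tangent vector to $\B$ is then a pair $(\kappa,\phi)$, where $\phi$ is a function and $\kappa=\hat\gamma^{-1}\hat\gamma'$ is a trace-free self-adjoint endomorphism field. Note that $\kappa$ is the trace-free part of $\gamma^{-1}\gamma'$.

A continuous pair $(\tau,v)$, consisting of a trace-free self-adjoint endomorphism field and a function, defines the covector
\begin{equation}\label{eq:pairing}
(\kappa,\phi)\longmapsto\int_\Sigma\big(\tr(\tau\kappa)+a\,v\phi\big)\,d\mu,\qquad a=\tfrac{2(m-1)}{m}.
\end{equation}
This covector vanishes only if $\tau=0$ and $v=0$, so we may identify it with $(\tau,v)$. Define smooth maps $p:\E\to T^*\B$ and $S:\E\to\R$ by
\[
p(g)=(\rho\Ao,\rho)\in T^*_{\Pi(g)}\B,\qquad
S(g)=-2m\Lambda\vol(\Omega,g)-\frac2m\int_\Sigma H\,d\sigma .
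\]
The next lemma is a rearrangement of the Schl\"afli formula of I.~Rivin and J.-M.~Schlenker~\cite{RS}.

\begin{lemma}\label{le:schlafli}
We have $dS=p\circ d\Pi$.
\end{lemma}

\begin{proof}
Along a curve in $\mathcal M_\Lambda^{k,\alpha}(\Omega)$ the scalar curvature is constant. Integrating \eqref{eq:R'} over $\Omega$ and using \eqref{eq:flux} gives
\[
\int_\Sigma\big(2H'+\langle A,\gamma'\rangle\big)\,d\sigma
=-m\Lambda\int_\Omega\tr h\,dv=-2m\Lambda\vol(\Omega,g)' .
\]
We also have $\big(\int_\Sigma H\,d\sigma\big)'=\int_\Sigma\big(H'+\frac12H\tr\gamma'\big)\,d\sigma$. Therefore
\[
S'=\int_\Sigma\big(\langle\Ao,\gamma'\rangle+aH'\big)\,d\sigma
=\int_\Sigma\big(\tr(\rho\Ao\kappa)+a\rho H'\big)\,d\mu .\qedhere
\]
\end{proof}

\subsection{Rigidity for Cauchy data}

In dimension three an Einstein metric has constant curvature $\Lambda$. The rigidity we need is then the uniqueness part of the fundamental theorem of surfaces. Let $(S_\Lambda,g_\Lambda)$ be the simply connected space form of curvature $\Lambda$.

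\begin{lemma}\label{le:cauchy}
Let $n=3$, and let $g_t$ be a smooth curve in $\mathcal M_\Lambda^{k,\alpha}(\Omega)$ with $\gamma'=0$ and $A'=0$. Then $h=\mathscr L_Xg$ for a vector field $X$ on $\Omega$ with $X|_\Sigma=0$.
\end{lemma}

\begin{proof}
Let $\widetilde\Omega$ be the universal cover. Its boundary $\widetilde\Sigma$ is connected because $\pi_1(\Omega,\Sigma)=0$. Choose $x_0\in\widetilde\Sigma$ and a basis of $T_{x_0}\widetilde\Sigma$. Orthonormalize this basis with respect to $\gamma_t$ and append $\nu_t$. Let $F_t:(\widetilde\Omega,g_t)\to S_\Lambda$ be the local isometry that sends the resulting frame to a fixed frame of $S_\Lambda$. It is obtained by integrating $\nabla dF_t=0$ along paths, so it is of class $\C^{k+1,\alpha}$ and depends smoothly on $t$.

Along any path in $\widetilde\Sigma$ starting at $x_0$, the map $F_t$ is determined by the Gauss--Weingarten equations. These are ordinary differential equations whose coefficients and initial values depend on $t$ only through $(\gamma_t,A_t)$. Hence $F'=0$ on $\widetilde\Sigma$.

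Define $X$ by $dF_0(X)=F'$. Then $X$ vanishes on $\widetilde\Sigma$, and differentiating $g_t=F_t^*g_\Lambda$ gives $h=\mathscr L_Xg$ on $\widetilde\Omega$. For a deck transformation $\theta$, the field $Y=\theta^*X-X$ is Killing and vanishes on $\widetilde\Sigma$. Since $\nabla Y$ is skew, it also vanishes on $\widetilde\Sigma$, and so $Y\equiv0$. Thus $X$ descends to $\Omega$.
\end{proof}

\begin{corollary}\label{co:immersion}
If $n=3$, then $dp$ is injective at every point of $\E$.
\end{corollary}

\begin{proof}
Let $h$ be tangent to the slice at $g$, with $dp(h)=0$. The base component of this equation says that $\hat\gamma'=0$ and $H'=0$. The fiber component then says that $(\rho\Ao)'=0$ and $\rho'=0$. Hence $\gamma'=0$ and $A'=0$, and $h=0$ by Lemma~\ref{le:cauchy} and Theorem~\ref{th:anderson}.
\end{proof}

\section{Gauss equation and genericity}\label{se:generic}

The boundary of an Einstein manifold satisfies the Gauss equation
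\begin{equation}\label{eq:gauss}
R_\Sigma+|\Ao|^2=c,\qquad\text{where } c:=\tfrac{m-1}{m}H^2+m(m-1)\Lambda .
\end{equation}
The function $c$ is the same for all metrics in one fiber of $\Pi$. We show that this is almost incompatible with $p$ moving along a straight line.

\subsection{Segments of Cauchy data}

The following proposition holds for all $n\ge3$.

\begin{proposition}\label{pr:segment}
Let $g_s\in\E$, with $g_0=g$, satisfy $\Pi(g_s)=\Pi(g)$ and $p(g_s)=p(g)+s\xi$ for small $|s|$, where $\xi\ne0$. Then $g$ has $R_\Sigma\equiv0$, and $\xi$ is a constant multiple of $p(g)$.
\end{proposition}

\begin{proof}
Quantities without a subscript $s$ refer to $g$. Since $\xi=(p(g_s)-p(g))/s$, we can write $\xi=(\rho\tau,\rho v)$ with $v\in\C^{k,\alpha}(\Sigma)$. Put $w=1+sv$. The hypotheses say that
\[
\gamma_s=w^{2/m}\gamma,\qquad \Ao_s=\frac{\Ao+s\tau}{w},\qquad H_s=H .
\]
Insert this into the Gauss equation for $g_s$, use \eqref{eq:conformal}, and multiply by $w^{2+2/m}$. With $b=(m-1)(m+2)/m^2>0$, we get
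\begin{equation}\label{eq:key}
w^2R_\Sigma-a\,sw\,\Delta v+b\,s^2|\nabla v|^2=w^{2/m}\big(c\,w^2-|\Ao+s\tau|^2\big).
\end{equation}

Fix a point of $\Sigma$ at which $v\ne0$. Both sides of \eqref{eq:key} are real analytic functions of $s$ on the half-line where $w>0$. They agree for small $|s|$, so they agree on the whole half-line. Now let $s\to-1/v$, so that $w\to0$. The right side tends to $0$ and the left side tends to $b|\nabla v|^2/v^2$. Thus $\nabla v=0$ wherever $v\neq0$, which means $\nabla(v^2)\equiv0$. As $\Sigma$ is connected, $v$ is constant, and \eqref{eq:key} becomes
\begin{equation}\label{eq:key2}
w^{2-2/m}R_\Sigma=c\,w^2-|\Ao+s\tau|^2\qquad\text{whenever } w>0 .
\end{equation}

If $v=0$, then $|\Ao+s\tau|^2$ is independent of $s$, so $\tau=0$, contrary to $\xi\ne0$. Hence $v\ne0$. Letting $s\to-1/v$ in \eqref{eq:key2} gives $\tau=v\Ao$, that is, $\xi=v\,p(g)$. Now \eqref{eq:key2} reads $w^{-2/m}R_\Sigma=c-|\Ao|^2$ for all $w>0$, and so $R_\Sigma\equiv0$.
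\end{proof}

In dimension three, a small bump removes the exceptional case.

\begin{lemma}\label{le:bump}
If $n=3$, the metrics with $R_\Sigma\not\equiv0$ form an open dense subset of $\E$.
\end{lemma}

\begin{proof}
Openness is clear. Given $g$ and $x\in\Sigma$, let $F:O\to S_\Lambda$ be a $\C^{k+1,\alpha}$ isometric embedding of a neighborhood $O$ of $x$. Take normal coordinates $y$ centered at $F(x)$, in which $dF(\nu)=e_3$ at the origin, and set
\[
\psi_t(y)=y-\tfrac t2\,\chi(y)|y|^2e_3 .
\]
Here $\chi$ is a smooth cutoff, equal to $1$ near $0$, whose support has compact preimage in $O$. Let $g_t=F^*\psi_t^*g_\Lambda$ on $O$ and $g_t=g$ elsewhere. For small $t$ the metric $g_t$ has constant curvature $\Lambda$, and $g_t\to g$ in $\C^{k,\alpha}$ as $t\to0$. Its shape operator at $x$ is $A+t\,\mathrm{Id}$. So its boundary has scalar curvature $2\Lambda+2\det(A+t\,\mathrm{Id})$ at $x$, which vanishes for at most two values of $t$.
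\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Since $\Pi$ is Fredholm of index zero, the set where $\Ker d\Pi=0$ is open, and $\Pi$ is a local diffeomorphism there by the inverse function theorem. We show that this set meets every nonempty open set $U\subset\E$.

By Lemma~\ref{le:bump}, we may shrink $U$ so that each of its points has $R_\Sigma\not\equiv0$. Choose $g\in U$ at which $\dim\Ker d\Pi$ is smallest. This dimension is upper semicontinuous, so it is constant near $g$. Suppose it is positive. As the index is zero, some covector $\xi\ne0$ vanishes on the image of $d\Pi_g$. By Lemma~\ref{le:schlafli} and Corollary~\ref{co:immersion}, we can apply Lemma~\ref{le:affine}, which gives a curve $g_s$ with $\Pi(g_s)=\Pi(g)$ and $p(g_s)=p(g)+s\xi$. By Proposition~\ref{pr:segment}, $g$ has $R_\Sigma\equiv0$. This is a contradiction. \qed

\section{Higher dimensions}\label{se:higher}

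Let $n\ge4$ and $k\ge5$. Only Lemmas~\ref{le:cauchy} and~\ref{le:bump} have to be replaced. In place of the first we quote the linearized unique continuation theorem \cite[Corollary 2.4]{A10}, which rests on \cite{AHe}; see also \cite[Propositions 2.4 and 2.5]{A08} and, for smooth metrics, \cite{Biquard}. It states that if $\pi_1(\Omega,\Sigma)=0$, $g\in\mathcal M_\Lambda^{k,\alpha}(\Omega)$, and $h$ solves the linearized Einstein equation with $\gamma'=0$ and $A'=0$, then $h=\mathscr L_Xg$ with $X|_\Sigma=0$. Hence Corollary~\ref{co:immersion} holds with the same proof. In place of the second we use the following standard observation.

\begin{lemma}\label{le:yamabe}
If $m\ge3$, the conformal classes that contain a scalar flat metric form a set with empty interior in $\mathcal S_1^{k,\alpha}(\Sigma)$.
\end{lemma}

\begin{proof}
Every closed manifold of dimension at least three carries a metric $\gamma_-$ of negative scalar curvature \cite{Aubin}. Given $\gamma$, let $\lambda(t)$ be the lowest eigenvalue of the conformal Laplacian of $\gamma_t=(1-t)\gamma+t\gamma_-$, for $0\le t\le1$. This eigenvalue is simple, so it is real analytic in $t$ \cite[Chapter VII]{Kato}. Since $\lambda(1)<0$, we have $\lambda(t)\ne0$ for all small $t>0$. For such $t$ the class $[\gamma_t]$ contains no scalar flat metric, because such a metric would give a positive function in the kernel of the conformal Laplacian.
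\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:higher}]
Suppose that $\Ker d\Pi\ne0$ throughout a nonempty open set $U$. As before, we may shrink $U$ so that $\dim\Ker d\Pi$ is constant on it. Lemma~\ref{le:affine} and Proposition~\ref{pr:segment} then show that every $g\in U$ has $R_\Sigma\equiv0$, and that every covector vanishing on the image of $d\Pi_g$ is a multiple of $p(g)$.

By \eqref{eq:pairing}, $p(g)$ does not vanish on the tangent vector $(\kappa,\phi)=(0,1)$. So no nonzero covector that depends only on $\kappa$ vanishes on the image of $d\Pi_g$. The differential of $g\mapsto[\gamma]$ has closed image of finite codimension, and it is therefore onto. By the local surjectivity theorem, the classes $[\gamma]$ with $g\in U$ fill an open subset of $\mathcal S_1^{k,\alpha}(\Sigma)$. Each contains a scalar flat metric, which contradicts Lemma~\ref{le:yamabe}. Thus the open set where $\Ker d\Pi=0$ is dense, and $\Pi$ is a local diffeomorphism on it.
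\end{proof}

\appendix

\section{Variation and conformal change formulas}\label{se:formulas}

At a metric with $\Ric_g=m\Lambda g$, the variation of the scalar curvature is
\begin{equation}\label{eq:R'}
R'=\Div(\Div h-d\tr h)-m\Lambda\tr h .
\end{equation}
Let $\omega$ be the restriction of $h(\nu,\cdot)$ to $T\Sigma$. On $\Sigma$ we have
\begin{align*}
2H'&=\tr_\Sigma\nabla_\nu h-2\Div_\Sigma\omega-h(\nu,\nu)H,\\
(\Div h-d\tr h)(\nu)&=-\tr_\Sigma\nabla_\nu h+\Div_\Sigma\omega+h(\nu,\nu)H-\langle A,\gamma'\rangle .
\end{align*}
Adding these gives
\begin{equation}\label{eq:flux}
(\Div h-d\tr h)(\nu)=-2H'-\langle A,\gamma'\rangle-\Div_\Sigma\omega .
\end{equation}

Finally, the scalar curvature of $e^{2u}\gamma$ is $e^{-2u}\big(R_\Sigma-2(m-1)\Delta u-(m-1)(m-2)|\nabla u|^2\big)$. Taking $u=\frac1m\log w$, we find that the scalar curvature of $w^{2/m}\gamma$ is
\begin{equation}\label{eq:conformal}
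w^{-2/m}\left(R_\Sigma-\frac{2(m-1)}{m}\,\frac{\Delta w}{w}+\frac{(m-1)(m+2)}{m^2}\,\frac{|\nabla w|^2}{w^2}\right).
\end{equation}

\end{document}
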